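\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}\newcommand{\IR}{\mathbb R}\newcommand{\IK}{\mathbb K}
\newcommand{\cM}{\mathcal M}\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\id}{\mathrm{id}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cs}{C$^\ast$}\newcommand{\acts}{\curvearrowright}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{aprop}{Proposition A}
\theoremstyle{definition}
\newtheorem*{no}{Notation}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Locally compact group actions]{Inclusions of simple \Cs-algebras arising from locally compact group actions}
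\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Galois correspondence for actions on simple \Cs-algebras is known for discrete groups and for compact groups. We establish it for second countable locally compact groups. When the group has a compact open subgroup, it holds for every action whose crossed product inclusion is \Cs-irreducible. For an arbitrary group, it holds for isometrically shift-absorbing actions, and for faithful actions whose fixed point inclusion is \Cs-irreducible and satisfies Mukohara's Condition ($*$). We also determine which actions of a group with a compact open subgroup on a Kirchberg algebra are isometrically shift-absorbing.
\end{abstract}
\maketitle

\section{Introduction}
An action $\alpha\colon G\acts A$ gives rise to a fixed point inclusion and a crossed product inclusion. One expects the algebras lying inside these inclusions to be labelled by the closed subgroups of $G$. For factors, Izumi--Longo--Popa \cite{ILP} proved this for compact and for discrete groups. Boutonnet--Brothier \cite{BB} conjectured it for all strictly outer actions of locally compact groups. They treated totally disconnected groups acting on semifinite factors (see also \cite{Is,N}). Houdayer--Marrakchi \cite[Theorem 5.26]{HM} treated trace preserving actions of abelian groups with trivial bicentralizer.

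For simple \Cs-algebras, the correspondence is due to Izumi \cite{I1} for finite groups and to Cameron--Smith \cite{CS} for discrete groups (see \cite{KM} for Fell bundles). Mukohara \cite{M} obtained it for compact groups under an averaging property, Condition ($*$). By Izumi's theorem \cite{I2}, this property is automatic for faithful minimal actions on separable algebras with simple fixed point algebra. These proofs rest on a conditional expectation and on Fourier series, and both are missing when $G$ is neither compact nor discrete. We know of no earlier result for such groups.

For a general $G$ the crossed product does not contain $A$, and $A^G$ may be zero. We therefore work in
\[
\cM:=M(A\otimes\IK(L^2(G))),
\]
with the action $\alpha\otimes\Ad\rho$, where $\rho$ is the right regular representation. The regular representation of $(A,\alpha)$ gives a tower $\iota(A)\subset\cM^G\subset\cM$, in which $\cM^G$ is the strict closure of $A\rtimes_rG$. For a closed subgroup $H$, let $\cM_H$ be the strict closure of the span of $\iota(A)\lambda(H)$. We say that \emph{the Galois correspondence holds} if both of the maps
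\begin{align*}
H&\mapsto\cM^H\in\{D\mid \cM^G\subset D\subset\cM\},\\
H&\mapsto\cM_H\in\{D\mid \iota(A)\subset D\subset\cM^G\}
\end{align*}
are bijections from the closed subgroups onto the strictly closed intermediate \Cs-algebras. For compact $G$, the first bijection yields the usual one for $A^G\subset A$ (Corollary \ref{cor cpt}).

Throughout, $G$ is a second countable locally compact group. Our first result applies in particular to all totally disconnected groups. It needs no countability assumption on $A$.

\begin{thm*}[Theorem \ref{main2}]
Suppose that $G$ has a compact open subgroup $K$. The inclusion $A\subset M(A\rtimes_rG)$ is \Cs-irreducible if and only if $A\rtimes K$ is simple and $M(A\rtimes_rG)\cap A'=\IC$. In this case the Galois correspondence holds.
\end{thm*}

For $\sigma$-unital $A$, the hypothesis is met when $\alpha$ is pointwise outer, $A^K$ is simple and $M(A)\cap(A^K)'=\IC$ (Remark \ref{rmk outer}). Our second result removes compactness from Theorem 4.10 and Corollary 4.12 of \cite{M}. It applies, for instance, to every connected Lie group.

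\begin{thm*}[Corollary \ref{cor all}]
Let $G$ be arbitrary. The Galois correspondence holds in each of the following cases.
\begin{enumerate}
\item $A$ is separable and simple, and $\alpha$ is isometrically shift-absorbing.
\item $\alpha$ is faithful, and $A^G\subset A$ is a nondegenerate \Cs-irreducible inclusion satisfying Condition \textup{($*$)}.
\end{enumerate}
\end{thm*}

Isometric shift-absorption is the outerness hypothesis of the classification theorem of Gabe--Szab\'o \cite{GS}. Explicit criteria for it are known for discrete groups \cite{GS} and for compact groups \cite{I2}, and \cite{I2} points out the difficulty for other groups. Corollary \ref{cor isa} gives one for all groups with a compact open subgroup.

We replace Fourier coefficients by slice maps $\cM\to B(L^2(G))$ which are limits of averages over $A$. They reduce the problem to the duality theory of Takesaki--Tatsuuma. Averaging an intermediate algebra into the group algebra is also the scheme of \cite[Theorem 5.26]{HM}.

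Our results for groups without a compact open subgroup are not a full characterization. We do not know whether \Cs-irreducibility of $A\subset M(A\rtimes_rG)$ is enough for them. Example \ref{exa R2} shows that for $\IR^2$ it is not enough that $A$ and the crossed product be simple and the relative commutant trivial.

\section{Preliminaries}
\subsection{Notations}
Let $\alpha$ be a point-norm continuous action of $G$ on a nonzero \Cs-algebra $A$.
\begin{itemize}
\item We use a left Haar measure, with modular function $\Delta$. The regular representations are $(\lambda_g\xi)(s)=\xi(g^{-1}s)$ and $(\rho_g\xi)(s)=\Delta(g)^{1/2}\xi(sg)$. The Fourier algebra is $A(G)$, and $\prec$ denotes weak containment.
\item We put $\beta_g=\alpha_g\otimes\Ad\rho_g$ and identify $B(L^2(G))$ with $1\otimes B(L^2(G))\subset\cM$. The element $\iota(a)\in\cM$ is the function $s\mapsto\alpha_{s^{-1}}(a)$.
\item The canonical unitaries of the full and reduced crossed products are denoted by $u_g$.
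\item A tuple $c=(c_1,\dots,c_n)$ in $A$ is \emph{contractive} if $\sum_ic_i^*c_i\le1$. We write $\Psi_c(x)=\sum_ic_i^*xc_i$ and $cc'=(c_ic'_j)_{i,j}$.
\item A nondegenerate inclusion $D\subset A$ is \emph{\Cs-irreducible} if all intermediate \Cs-algebras are simple \cite{R2}. For $B=A\rtimes_rG$, we call $A\subset M(B)$ \Cs-irreducible if $0$ and $B$ are the only closed right ideals $R$ of $B$ with $AR\subset R$. The two notions agree when $A$ is unital and $G$ is discrete.
\end{itemize}

\subsection{Simple \Cs-algebras}
\begin{lem}\label{lem simple}
Let $D$ be a simple \Cs-algebra and $\phi$ a pure state of $D$.
\begin{enumerate}
\item For $e\in D_+$ of norm one, there are contractive tuples $t$ with $\Psi_t(e^2)\to1$ strictly. If $D$ is purely infinite, they can be taken of length one.
\item If $D$ is $\sigma$-unital and $0\ne d\in M(D)_+$, there is a sequence $(c_i)$ in $\overline{dD}$ with $\sum_ic_i^*c_i=1$ strictly.
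\item For a finite set $F\subset D$ and $\epsilon>0$, there is a nonzero hereditary subalgebra $D_0$ such that $\|e(x-\phi(x))e\|\le\epsilon$ for all $x\in F$ and all positive contractions $e\in D_0$.
\item There are contractive tuples $d$ with $\Psi_d(x)\to\phi(x)1$ strictly for all $x\in D$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $R=\overline{(e-1+\epsilon)_+D}$. As $R^*R$ spans a dense ideal, there are tuples $t$ in $R$ for which $\Psi_t(1)$ is an approximate unit. They satisfy $\Psi_t(e^2)\ge(1-\epsilon)^2\Psi_t(1)$. For the purely infinite case see \cite[Section 4.1]{R1}. Statement (2) follows from \cite[Lemma 2.3]{Br}. For (3), excision \cite[Proposition 2.2]{AAP} gives $e_0\ge0$ of norm one with $\|e_0(x-\phi(x))e_0\|\le\epsilon/4$ for $x\in F$. Let $D_0$ be generated by $(e_0-\frac12)_+$. For (4), take $d=(et_i)_i$ with $e$ from (3) and $t$ from (1).
\end{proof}

\subsection{Strictly closed subalgebras}
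The strictly continuous functionals on $\cM$ are the canonical extensions of the elements of $(A\otimes\IK)^*$. Let $D\supset\iota(A)$ be a strictly closed \Cs-subalgebra of $\cM$. By the Hahn--Banach theorem, $D\cap B(L^2(G))$ is a von Neumann algebra, and
\begin{equation}\label{bicomm}
x\in D\iff(\pi\otimes\id)(x)\in(\pi\otimes\id)(D)''\ \text{ for all }\pi,
\end{equation}
where $\pi$ runs over the nondegenerate representations of $A$. Proposition A in the Appendix shows that $\cM^H$ is generated, as a strictly closed \Cs-algebra, by $\iota(A)$, $\lambda(G)$ and $L^\infty(G/H)$. It also shows that $\cM_H=\cM^G\cap L^\infty(H\backslash G)'$.

\begin{thm}[\cite{TT}]\label{TT}
A left translation invariant von Neumann subalgebra of $L^\infty(G)$ equals $L^\infty(G/H)$ for a closed subgroup $H$. A von Neumann subalgebra of $\lambda(G)''$ which is invariant under the maps $\lambda_g\mapsto\psi(g)\lambda_g$, $\psi\in A(G)$, equals $\lambda(H)''$ for a closed subgroup $H$.
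\end{thm}

\subsection{Isometrically shift-absorbing actions}
Let $A$ be separable. Let $A_{\infty,\alpha}$ be the quotient by $c_0(A)$ of the algebra of bounded sequences on which $G$ acts continuously. Put $F_{\infty,\alpha}=(A_{\infty,\alpha}\cap A')/(A_{\infty,\alpha}\cap A^\perp)$. The action is \emph{isometrically shift-absorbing} if there is an equivariant linear map $\mathfrak s\colon L^2(G)\to F_{\infty,\alpha}$ with $\mathfrak s(\xi)^*\mathfrak s(\zeta)=\langle\zeta,\xi\rangle$. By \cite[Proposition 3.8]{GS}, this is equivalent to the existence of an equivariant $A$-bimodule map $\theta\colon(L^2(G,A),\lambda\otimes\alpha)\to A_{\infty,\alpha}$ with $\theta(\xi)^*\theta(\zeta)=\int\xi(s)^*\zeta(s)\,ds$.

\section{Central vectors of Hilbert \Cs-bimodules}
In this section $D$ is a simple \Cs-algebra, and $Y$ is a right Hilbert $D$-module with a nondegenerate adjointable left action of $D$. A \emph{central vector} is an element $\zeta$ of the multiplier module $\cL(D,Y)\supset Y$ with $d\zeta=\zeta d$ for all $d\in D$. We assume that $Y$ has no nonzero central vector.

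We need Kishimoto's condition for $Y$. It was proved in \cite{K} for automorphisms, and in \cite{I2,HPM} for finite index over separable algebras. The bimodules we meet need not have finite index, so we give a proof. It starts from the classical argument with a vector of minimal norm.

A \emph{partition} is a sequence $c$ in $M(D)$ with $\sum_ic_i^*c_i=1$ strictly. It defines adjointable isometries $V\colon D\to\ell^2(D)$ and $V_Y\colon Y\to\ell^2(Y)$. For $z\in\cL(D,Y)$ put $\Psi_c(z)=V_Y^*(1\otimes z)V=\sum_ic_i^*zc_i$. Then $\Psi_c(z)^*\Psi_c(z)\le\Psi_c(z^*z)$. The maps $\Psi_c$ form a convex semigroup.

\begin{lem}\label{lem min}
If $D$ is $\sigma$-unital, then $\inf_c\|\Psi_c(y)\|=0$ for all $y\in\cL(D,Y)$.
\end{lem}
\begin{proof}
Let $C$ be the convex set of all $\Psi_c(y)$, and let $m=\inf_{z\in C}\|z\|$. Every $z\in C$ satisfies $z^*z\ge m^2$. Otherwise $d=(t-z^*z)_+\ne0$ for some $t<m^2$, and a partition in $\overline{dD}$ gives $\|\Psi_c(z)\|^2\le t$.

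Hence, for $z,z'\in C$ of norm at most $m+\epsilon$, the parallelogram law gives
\[
\tfrac14(z-z')^*(z-z')\le(m+\epsilon)^2-m^2.
\]
So all minimizing sequences in $C$ converge to the same vector $\zeta$. Conjugation by a unitary of $M(D)$ preserves minimizing sequences, so $\zeta$ is central. Thus $m=\|\zeta\|=0$.
\end{proof}

\begin{prop}\label{prop kishimoto}
Let $y\in Y$ and let $D_0\subset D$ be a nonzero hereditary subalgebra. Then $\inf\{\|eye\|\mid e\in(D_0)_+,\ \|e\|=1\}=0$.
\end{prop}
\begin{proof}
Take $h\in(D_0)_+$ of norm one and put $h_0=\min(2h,1)$. Replace $D$, $Y$, $y$ by $\overline{hDh}$, $\overline{hYh}$, $h_0yh_0$, and replace $D_0$ by the hereditary subalgebra generated by $(h-\frac12)_+$. Morita equivalence preserves the absence of central vectors, so we may assume that $D$ is $\sigma$-unital. If $D$ is elementary, the same remark shows that $Y=0$. We may thus fix an irreducible representation $(\pi,\cH)$ whose image contains no nonzero compact operator. Assume also that $\|y\|\le1$.

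Write the $\pi$-isotypic part of $Y\otimes_\pi\cH$ as $\cH\otimes\cK$. Let $\hat y\xi$ be the component of $y\otimes\xi$ in it. Define a linear contraction $w$ from the trace class operators on $\cH$ to $\cK$ by
\[
w(|\xi\rangle\langle\eta|)=(\langle\eta|\otimes1)\hat y\xi .
\]

Fix $0<\epsilon<\frac12$. Apply a partition in $\overline{D_0D}$ to $y$, and then Lemma \ref{lem min}. This gives a partition $c$ in $\overline{D_0D}$ with $\|\Psi_c(y)\|<\epsilon$. Choose $n$ with $\|\sum_{i\le n}c_i^*c_i\|>1-\epsilon$. The spectral subspace of $\pi(\sum_{i\le n}c_i^*c_i)$ for $(1-\epsilon,1]$ is infinite dimensional. Let $P$ be a projection of rank $N>n/\epsilon^2$ onto a subspace of it, and put
\[
r=\frac1N\sum_{i\le n}\pi(c_i)P\pi(c_i)^* .
\]
Then $1-\epsilon\le\operatorname{Tr}r\le1$ and $\|r\|\le\epsilon^2$. Comparing with the sum over all $i$ gives $\|w(r)\|\le2\epsilon$.

Diagonalize $r=\sum_kp_k|\xi_k\rangle\langle\xi_k|$, and let $\xi=\sum_kz_k\sqrt{p_k}\,\xi_k$ with independent uniform phases $z_k$. Then $\|\xi\|^2=\operatorname{Tr}r$, and the mean of $\|w(|\xi\rangle\langle\xi|)\|^2$ is
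\[
\|w(r)\|^2+\sum_{j\ne k}p_jp_k\|(\langle\xi_j|\otimes1)\hat y\xi_k\|^2\le4\epsilon^2+\|r\|\le5\epsilon^2 .
\]
So there is a unit vector $\xi\in\overline{\pi(D_0)\cH}$ with $\|w(|\xi\rangle\langle\xi|)\|<5\epsilon$.

Let $\phi$ be the vector state of $\xi$. Its support $p\in D_0^{**}$ is the infimum of a decreasing net of positive contractions $e_\mu\in D_0$ \cite{AAP}. On $Y\otimes_\pi\cH$, it acts as the projection onto $\xi\otimes\cK$. Hence $x=\langle y,e_\mu y\rangle$ satisfies $\phi(x)<25\epsilon^2$ for some $\mu$. For $\nu\ge\mu$,
\[
\|e_\nu ye_\nu\|^2\le\|e_\nu xe_\nu\|\le\|x^{1/2}e_\nu x^{1/2}\| .
\]
By Dini's theorem, the right-hand side tends to $\|x^{1/2}px^{1/2}\|=\phi(x)$.
\end{proof}

\section{Inclusions arising from locally compact group actions}
Recall from \cite{M} that a nondegenerate inclusion $D\subset A$ satisfies \emph{Condition} ($*$) if some $b_0\in D_+$ of norm one has the following property. For all $x\in A$ and $\epsilon>0$, there is a contractive tuple $h$ in $D$ with $\|\Psi_h(b_0)\|>1-\epsilon$ and $\operatorname{dist}(\Psi_h(x),D)<\epsilon$. The following variant does not mention fixed points.

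\begin{no}
For a tuple $c$ in $A$, put
\[
k_c(a,g)=\sum_ic_i^*a\,\alpha_g(c_i).
\]
A state $\omega$ of the full crossed product is \emph{approximable} if there is a net of contractive tuples such that, for every $a\in A$,
\begin{equation}\label{approx}
k_c(a,g)\to\omega(au_g)1\quad\text{strictly, uniformly for $g$ in compact sets.}
\end{equation}
We say that $\alpha$ satisfies \emph{Condition} ($**$) if every state of $A\rtimes_rG$ is approximable.
\end{no}

The convergence is then uniform for $a$ in compact sets. By the Cauchy--Schwarz inequality, \eqref{approx} also holds for $a=1$. For a covariant representation $(\sigma,U,\cH)$ and a vector $\zeta$ in the Hilbert module $\cH\otimes A$, we put
\[
k_\zeta(a,g)=\langle\zeta,(\sigma(a)U_g\otimes\alpha_g)\zeta\rangle_A .
\]

\begin{lem}\label{lem basic}
Let $\omega$ be an approximable state with GNS representation $(\sigma,U,\cH,\xi)$.
\begin{enumerate}
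\item Every vector state of $(\sigma,U)$ is approximable. If $\zeta\in\cH\otimes A$ and $\|\zeta\|\le1$, then $k_\zeta$ is a norm limit, uniformly on compact subsets of $A\times G$, of functions $k_c$ with $c$ contractive. Tuples of length one suffice if they suffice for $\omega$.
\item If $\omega'$ is approximable, so is the state $au_g\mapsto\omega(au_g)\omega'(u_g)$.
\item If the GNS representations of the approximable states together weakly contain the regular representation, then Condition \textup{($**$)} holds.
\item Condition \textup{($**$)} implies that $A\subset M(A\rtimes_rG)$ is \Cs-irreducible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\zeta=\sum_l\sigma(a_l)U_{g_l}\xi\otimes z_l$ with $a_l\in A$ and $z_l\in A+\IC1$. Put $c_i'=\sum_la_l\alpha_{g_l}(c_i)z_l$. Then
\[
k_{c'}(a,g)=\sum_{l,m}z_l^*\,\alpha_{g_l}\Big(k_c\big(\alpha_{g_l}^{-1}(a_l^*a\,\alpha_g(a_m)),\,g_l^{-1}gg_m\big)\Big)\alpha_g(z_m).
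\]
This converges boundedly and strictly to $k_\zeta(a,g)$, also for $a=1$. If all $z_l$ lie in $A$, the convergence is in norm, and rescaling makes $c'$ contractive. If $\zeta=\eta\otimes1$ with $\|\eta\|=1$, multiply $c'$ on the right by $\max(1,\Psi_{c'}(1))^{-1/2}$, which tends to $1$ strictly. The general case follows by density.

(2) Use $k_{cc'}(a,g)=\sum_jc_j'^*k_c(a,g)\alpha_g(c'_j)$, and take the limit in $c$ first.

(3) The approximable states form a convex set. Suppose that states $\omega_n$ converge weak$^*$ to a state $\omega'$. For a positive contraction $b\in A\rtimes G$, the set $\{au_gb\}$ is compact when $g$ ranges over a compact set, and
\[
|\omega_n(au_g(1-b))|\le\|a\|\,\omega_n(1-b)^{1/2}.
\]
Hence $\omega_n(au_g)\to\omega'(au_g)$ uniformly on compact sets. So the set of approximable states is closed in the state space, and (1) gives the claim.

(4) Let $R\ne B$ be a closed right ideal of $B=A\rtimes_rG$ with $AR\subset R$. There is a representation $(\sigma',U')$ of $B$ with a unit vector $\xi'$ killed by $R^*$. Let $(\sigma,U)$ be a faithful regular representation on $L^2(G,\cH_0)$, and let $\eta$ be a unit vector in it. Approximating the vector state of $\eta$, we get
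\[
\langle\sigma'(\Psi_c(x))\xi',\xi'\rangle\to\langle(\sigma\otimes U')(x)(\eta\otimes\xi'),\eta\otimes\xi'\rangle,
\]
first for $x\in C_c(G,A)$ and then for $x\in B$. For $x=yy^*$ with $y\in R$, the left-hand side is zero. So $(\sigma\otimes U')(y^*)$ kills every $\eta\otimes\xi'$. By Fell absorption, $\sigma(y^*)$ kills all the functions $s\mapsto\langle U_s'^*\xi',\xi''\rangle\eta(s)$. These are total, so $y=0$.
\end{proof}

We now verify Condition ($**$) for two classes of actions.

\begin{exa}\label{exa isa}
Let $\alpha$ be isometrically shift-absorbing and let $A$ be separable and simple. Fix a pure state $\phi$, a unit vector $f\in C_c(G)$ and a contractive tuple $d$. Put $\zeta_i(s)=f(s)\alpha_s(d_i)$. Then
\[
\sum_i\theta(\zeta_i)^*a\,\alpha_g(\theta(\zeta_i))=\int\overline{f(s)}f(g^{-1}s)\,\alpha_s\big(\Psi_d(\alpha_{s^{-1}}(a))\big)\,ds .
\]
Lift $(\theta(\zeta_i))_i$ to an equicontinuous sequence of contractive tuples $c$. Then $k_c$ converges to the right-hand side, uniformly on compact sets. Now let $d$ run through the net of Lemma \ref{lem simple} (4). We find that the vector state of $\xi_\phi\otimes f$, in the regular representation induced from $\pi_\phi$, is approximable. These vectors are jointly cyclic, and $\pi_\phi$ is faithful. By Lemma \ref{lem basic} (3), Condition ($**$) holds.
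\end{exa}

The next class requires a fact on representations. When $\bar\pi\prec\pi$, it goes back to Bekka--Lau--Schlichting \cite{BLS}.

\begin{lem}\label{lem rep}
Let $(\pi,\cH)$ be a unitary representation of $G$ which is injective on $L^1(G)$ and satisfies $\pi\otimes\pi\prec\pi$. Then $\lambda\prec\pi$.
\end{lem}
\begin{proof}
The representation $\pi$ is also injective on finite measures. By the Gleason--Yamabe theorem \cite{MZ}, an open subgroup $G_0$ has arbitrarily small compact normal subgroups $K$ such that $G_0/K$ is a Lie group. Fix one, with normalized Haar measure $m_K$. Let $\mathfrak g$ be the Lie algebra of $G_0/K$ and $d=\dim\mathfrak g$.

Let $P$ be the convex hull of the functions $\langle\pi(\cdot)\eta,\eta\rangle$, where $\eta\in\cH^K$ is a unit vector that is smooth for $G_0/K$. For $\psi\in P$ we have
\[
\psi(\exp X)=1+i\,m_\psi(X)-\tfrac12q_\psi(X)+O(|X|^3),
\]
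where $m_\psi$ is a real linear form and $q_\psi\ge m_\psi^2$ is a real quadratic form. We make two observations.

First, for $X\ne0$, the self-adjoint generator of $\pi(\exp tX)$ on $\cH^K$ is not positive. Suppose that it were, and let $f\in L^1(\IR)$ have Fourier transform supported in $(-\infty,0)$. Push $f(t)\,dt$ forward along $\exp tX$ and lift it to a $K$-invariant measure. This measure is killed by $\pi$, so it vanishes, and so does its complex conjugate. Then $\exp tX$ has spectrum $\{0\}$ in the regular representation of $G_0/K$, which is absurd. It follows that $0$ is an interior point of $\{m_\psi\mid\psi\in P\}\subset\mathfrak g^*$.

Second, for $g\notin K$ there is $\psi\in P$ with $|\psi(g)|<1$. Otherwise $\pi(g)$ acts on $\cH^K$ as a scalar $z$, and $\pi$ kills $\delta_g*m_K-zm_K\ne0$.

Let $L$ be a compact neighbourhood of $K$. Choose finitely many elements of $P$ whose linear forms have $0$ in the interior of their convex hull. Some convex combination of them with positive weights has $m_\psi=0$. Its form $q_\psi$ is positive definite, so $|\psi|<1$ on a punctured neighbourhood of $K$. Add small multiples of finitely many functions given by the second observation, and readjust the weights. We obtain $\psi\in P$ with $m_\psi=0$, with $q_\psi$ positive definite, and with $|\psi|<1$ on $L\setminus K$. By Laplace's method, the measures $n^{d/2}\psi^n1_L\,dg$ are bounded and converge weakly to a positive multiple of $m_K$.

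For $h\in C_c(G)$, the functions
\[
g\mapsto n^{d/2}\iint\overline{h(s)}h(t)\,\psi^n(s^{-1}gt)\,ds\,dt
\]
are positive definite functions of representations weakly contained in $\pi$. On a given compact set, and for $L$ large enough, they converge uniformly to a positive multiple of $\langle\lambda_gh^K,h\rangle$, where $h^K(s)=\int h(sk)\,dm_K(k)$. Letting $K$ shrink, we get $\lambda\prec\pi$.
\end{proof}

\begin{exa}\label{exa star}
Let $\alpha$ be faithful, and let $A^G\subset A$ be a nondegenerate \Cs-irreducible inclusion satisfying Condition ($*$). We claim that Condition ($**$) holds.

By \cite[Lemma 4.1 (3)]{M}, there is a net of contractive tuples $h$ in $A^G$ with $\Psi_h(b_0)\to b_0$ and $\operatorname{dist}(\Psi_h(x),A^G)\to0$ for all $x\in A$. Take a pure state $\phi_0$ of $A^G$ with $\phi_0(b_0)=1$, and extend it to $A$. Along a subnet, $\phi_0\circ\Psi_h$ converges to a state $\phi$ with $\phi(b_0)=1$. Composing with the tuples of Lemma \ref{lem simple} (4), we get contractive tuples $c$ in $A^G$ with $\Psi_c(a)\to\phi(a)1$ strictly. So $\phi$ is invariant, and $au_g\mapsto\phi(a)$ is approximable. Let $(\sigma,U,\xi)$ be its GNS representation.

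The closed left ideal $I=\{x\in A\mid\sigma(xA^G)\xi=0\}$ satisfies $IA^G\subset I$. Hence $I\cap I^*$ is an ideal of the intermediate algebra $A^G+(I\cap I^*)$. It does not contain $b_0$, so $I=0$. It follows that $U$ is faithful, and that for $f\in L^1(G)$ we have $U(f)=0$ if and only if $\int f(g)\alpha_g\,dg=0$.

The last condition is invariant under $f\mapsto\bar f$. Therefore the weak$^*$ closed span of the coefficients of $U$ in $L^\infty(G)$ is self-adjoint. For $\pi=\bigoplus_{n\ge1}U^{\otimes n}$, the corresponding span is then a von Neumann algebra containing continuous functions which separate points. So it is $L^\infty(G)$, and $\pi$ is injective on $L^1(G)$. By Lemma \ref{lem rep}, $\lambda\prec\pi$.

By Lemma \ref{lem basic} (1) and (2), the unit vectors $\xi\otimes\eta_1\otimes\dots\otimes\eta_n$ define approximable states. They are jointly cyclic for $(\sigma\otimes1,U\otimes\pi)$, which weakly contains $(\sigma\otimes1,U\otimes\lambda)$. Since $A$ is simple, the latter is a faithful regular representation. Lemma \ref{lem basic} (3) proves the claim.
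\end{exa}

For compact $G$, \Cs-irreducibility in Example \ref{exa star} follows from Condition ($*$) and the simplicity of $A^G$ \cite[Lemma 4.1 (5)]{M}. So the hypothesis then reduces to that of \cite[Theorem 4.10]{M}.

\begin{exa}
Let $G$ act faithfully on a unital \Cs-algebra $A_1$, preserving a faithful state. Every $G$ has such an action on the CAR algebra. Let $G$ act on the reduced free product $A=A_1*\mathrm C^*_r(\mathbb F_2)$, trivially on the second factor. The free product state $\phi$ is faithful \cite{Dy}. By \cite[Proposition 3.1]{Av}, $\phi(x)$ lies in the closed convex hull of the $\mathbb F_2$-conjugates of $x$. Thus Example \ref{exa star} applies.
\end{exa}

\begin{thm}\label{main}
If $\alpha$ satisfies Condition \textup{($**$)}, then the Galois correspondence holds.
\end{thm}
\begin{proof}
Fix a faithful regular representation $(\sigma,U,\cH)$. Let $W$ be the unitary $s\mapsto U_s$ on $\cH\otimes L^2(G)$. For a vector state $\omega$ of $\cH$, define
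\[
Q_\omega\colon\cM\to B(L^2(G)),\qquad Q_\omega(x)=(\omega\otimes\id)\big(W(\sigma\otimes\id)(x)W^*\big).
\]
It sends an $A$-valued kernel $x(s,t)$ to the scalar kernel $\omega(u_sx(s,t)u_t^*)$. The following properties are immediate.
\begin{itemize}
\item $Q_\omega$ is unital, completely positive and $L^\infty(G)$-bimodular.
\item $Q_\omega\circ\beta_g=\Ad\rho_g\circ Q_\omega$.
\item The maps $Q_\omega$ separate the points of $\cM$.
\item On $B(L^2(G))$, they span the Schur multipliers by $\psi(st^{-1})$, $\psi\in A(G)$.
\end{itemize}

Let $D\supset\iota(A)$ be a strictly closed \Cs-subalgebra of $\cM$, and put $D_0=D\cap B(L^2(G))$. We claim that
\begin{equation}\label{slice}
Q_\omega(D)\subset D_0 .
\end{equation}
Take tuples $c$ as in \eqref{approx}, and put $\Phi_c(x)=\sum_i\iota(c_i)^*x\,\iota(c_i)$. For $x=a\otimes|f\rangle\langle f'|$ with $f,f'\in C_c(G)$, the kernel of $\Phi_c(x)$ is
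\[
f(s)\overline{f'(t)}\,\alpha_{s^{-1}}\big(k_c(\alpha_s(a),st^{-1})\big).
\]
Hence $\Phi_c(x)\to Q_\omega(x)$ strictly for all $x\in A\otimes\IK$. Let $\varphi$ be a state of $A\otimes\IK$. The functionals $\varphi\circ\Phi_c$ are positive, contractive and strictly continuous. On $A\otimes\IK$ they converge to the strictly continuous \emph{state} $\varphi\circ Q_\omega$. As no mass is lost, they converge on all of $\cM$. Since $\Phi_c(D)\subset D$, the Hahn--Banach theorem gives \eqref{slice}.

Suppose first that $D\supset\cM^G$. Then $D_0\supset\lambda(G)$. By Theorem \ref{TT}, $D_0\cap L^\infty(G)=L^\infty(G/H)$ for a closed subgroup $H$. By Proposition A, $D\supset\cM^H$.

For the converse, take $y\in D_0$ and $h\in C_c(G)$, and put $\kappa(s,t)=\langle y\rho_t^*h,\rho_s^*h\rangle$. This function is bounded and continuous. The operator $\lambda(h)^*y\lambda(h)\in D_0$ has the kernel $\Delta(st)^{-1/2}\kappa(s,t)$. Let $\psi\in A(G)\cap C_c(G)$ be nonnegative with integral one. By \eqref{slice}, $D_0$ contains the Schur product of this operator with $\psi(st^{-1})$. This product is given by
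\[
(T_\psi\xi)(s)=\int\psi(g)\Delta(g)^{-1/2}\kappa(s,g^{-1}s)\,\xi(g^{-1}s)\,dg .
\]
As the support of $\psi$ shrinks to the identity, $T_\psi$ stays bounded and converges weakly to multiplication by $\kappa(s,s)=\langle\rho_sy\rho_s^*h,h\rangle$. This continuous function is therefore right $H$-invariant. Since $h$ is arbitrary, $y$ commutes with $\rho(H)$. Applying this to $y=Q_\omega(x)$ with $x\in D$, we get $Q_\omega(\beta_k(x)-x)=0$ for all $k\in H$ and all $\omega$. Hence $D=\cM^H$. The subgroup is unique because $\cM^H\cap L^\infty(G)=L^\infty(G/H)$.

Suppose next that $D\subset\cM^G$. Then $D_0\subset\rho(G)'=\lambda(G)''$. By \eqref{slice} and Theorem \ref{TT}, $D_0=\lambda(H)''$ for a closed subgroup $H$. Thus $D\supset\cM_H$. For $x\in D$ and $f\in L^\infty(H\backslash G)$,
\[
Q_\omega(xf-fx)=Q_\omega(x)f-fQ_\omega(x)=0 .
\]
So $x$ commutes with $L^\infty(H\backslash G)$, and $x\in\cM_H$ by Proposition A. The subgroup is unique because $\lambda_g\in\cM_H$ only for $g\in H$.
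\end{proof}

\begin{cor}\label{cor all}
Let $G$ be arbitrary. Suppose that $\alpha$ is an isometrically shift-absorbing action on a separable simple \Cs-algebra, or that $\alpha$ is faithful and $A^G\subset A$ is a nondegenerate \Cs-irreducible inclusion satisfying Condition \textup{($*$)}. Then $A\subset M(A\rtimes_rG)$ is \Cs-irreducible, and the Galois correspondence holds.
\end{cor}
\begin{proof}
Combine Examples \ref{exa isa} and \ref{exa star} with Lemma \ref{lem basic} (4) and Theorem \ref{main}.
\end{proof}

\subsection{Groups with a compact open subgroup}
In this subsection $K\le G$ is a compact open subgroup of measure one. We put $B=A\rtimes_rG$, $D=A^K$ and $p=\int_Ku_k\,dk$. For a compact subgroup $L$, let $E_L$ be the expectation onto $A^L$, and put $E=E_K$. The canonical faithful expectation $B\to A\rtimes K$ is denoted by $F$.

\begin{lem}\label{lem scalar}
If $M(B)\cap A'=\IC$, then every bounded $A$-$B$-bimodule map $T\colon B\to B$ is scalar.
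\end{lem}
\begin{proof}
Regard $T\in B^{**}$ as a left multiplier commuting with $A$. For $f\in C_c(G)$, the formula $T_fb=\int f(s)u_sTu_s^*b\,ds$ defines another such left multiplier, and $s\mapsto u_sT_fu_s^*$ is norm continuous. For $h\in C_c(G)$ and $a\in A$,
\[
u(h)aT_f=u(h)T_fa=\int h(s)(u_sT_fu_s^*)u_sa\,ds .
\]
A partition of unity approximates this in norm by sums $\sum_j(u_{s_j}T_fu_{s_j}^*)u(h_j)a\in B$. So $T_f\in M(B)\cap A'=\IC$. Now let $f$ run through an approximate identity.
\end{proof}

Condition (3) below is the \Cs-version of the relative proper outerness of \cite{BB}.

\begin{thm}\label{main2}
The following are equivalent, and they imply that the Galois correspondence holds.
\begin{enumerate}
\item The inclusion $A\subset M(B)$ is \Cs-irreducible.
\item $A\rtimes K$ is simple and $M(B)\cap A'=\IC$.
\item $A\rtimes K$ is simple, and if $0\ne v\in M(A)$ and $g\in G$ satisfy
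\begin{equation}\label{inter}
\alpha_g(d)v=vd\qquad(d\in A^K),
\end{equation}
then $g\in K$ and $v$ is a scalar.
\item Condition \textup{($**$)} holds.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma \ref{lem basic} (4) gives (4)$\Rightarrow$(1), and Theorem \ref{main} gives the last assertion.

(1)$\Rightarrow$(2). If $M(B)\cap A'\ne\IC$, it contains nonzero positive $x,y$ with $xy=0$. Then $\overline{xB}$ contradicts (1). If $I$ is a nonzero ideal of $A\rtimes K$, then $\overline{IB}=B$ by (1). Applying $F$ gives $I=A\rtimes K$.

(2)$\Rightarrow$(3). Put $K'=gKg^{-1}$ and $L=K\cap K'$. The solutions of \eqref{inter} form a strictly closed $L$-invariant space. By the Peter--Weyl theorem, we may assume that $\alpha_l(v)=\sum_{i=1}^nf_i(l)v_i$ for $l\in L$, where the $v_i$ are solutions and the $f_i$ are continuous with $|f_i|\le1$. For a positive matrix $x$ over $A$,
\begin{align*}
E_L(v^*\alpha_g(x)v)&\le n\sum_iv_i^*E_L(\alpha_g(x))v_i\\
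&\le n[K':L]\sum_iv_i^*\alpha_g(E(x))v_i\le C\,E(x),
\end{align*}
with $C=n[K':L]\sum_i\|v_i\|^2$. The last step uses \eqref{inter} for $E(x)^{1/2}$.

Put $w=u_g^*v$. Then $pw^*xwp=E(v^*\alpha_g(x)v)p\le C\,pxp$. Since $A\rtimes K$ is simple, $ApB$ is total in $B$. So $apb\mapsto awpb$ extends to a bounded $A$-$B$-bimodule map on $B$. By Lemma \ref{lem scalar} it is a scalar $z$, that is, $vp=zu_gp$. If $g\notin K$, applying $F$ gives $vp=0$, and hence $v=0$. If $g\in K$, then $(v-z)p=0$, and hence $v=z$.

(3)$\Rightarrow$(4). The corner $D\cong p(A\rtimes K)p$ is simple. Let $\cE$ be the completion of $A$ for the inner product $E(a^*b)$. For $g\notin K$, let $Y_g$ be $\cE$ with the left action $d\cdot a=\alpha_g(d)a$. Let $Y_1$ be the closure of $\ker E$ in $\cE$, with the usual left action. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Big\|\int_Kf(k)\alpha_k(a)\,dk\Big\|\le\|f\|_2\,\|a\|_\cE\qquad(f\in C(K),\ a\in A).
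\end{equation}

We claim that these bimodules have no nonzero central vector. Let $\zeta$ be a central vector of $Y_g$, where $g=1$ or $g\notin K$. The open subgroup $L=K\cap gKg^{-1}$ acts on $Y_g$ by bimodule unitaries. Let $f\in C(L)$. By \eqref{CS}, averaging $\zeta$ against $f$ gives a bounded map $v_0\colon D\to A$ with
\[
v_0(dd')=v_0(d)d'=\alpha_g(d)v_0(d').
\]
Both $D$ and $\alpha_g(D)$ are nondegenerate in $A$. So for an approximate unit $(e_\mu)$ of $D$, the net $v_0(e_\mu)$ converges strictly to a solution $v$ of \eqref{inter} with $v_0(d)=vd$. If $g\notin K$, then $v=0$. If $g=1$, then $v$ is a scalar with $E(vD)=0$, so again $v=0$. As $f$ is arbitrary, $\zeta=0$.

Fix a pure state $\phi$ of $D$, a finite self-adjoint set $S\subset A$, elements $g_1,\dots,g_m\in G\setminus K$ and $\epsilon>0$. For a positive contraction $e\in D$, consider the elements
\begin{equation}\label{elements}
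x=e(a-E(a))e\quad\text{and}\quad x=\alpha_{g_j}(e)ae\qquad(a\in S,\ j\le m).
\end{equation}
For $l$ in the open subgroup $K\cap\bigcap_jg_jKg_j^{-1}$, they satisfy $\|\alpha_l(x)-x\|\le\|\alpha_l(a)-a\|$. By \eqref{CS}, there is a constant $C'$, independent of $e$, with $\|x\|\le\epsilon/2+C'\|x\|_\cE$.

Let $D_0$ be given by Lemma \ref{lem simple} (3) for the set $E(S)$. Apply Proposition \ref{prop kishimoto} to a finite direct sum of copies of $Y_1$ and of the $Y_{g_j}$. We obtain $e\in(D_0)_+$ of norm one such that all elements \eqref{elements} have norm less than $\epsilon$. For a contractive tuple $t$ in $D$, put $c=(et_i)_i$. Then, for $a\in S$,
\begin{align*}
\|k_c(a,g)-\phi(E(a))\Psi_t(e^2)\|&\le2\epsilon&&(g\in K),\\
\|k_c(a,g)\|&\le\epsilon&&(g\in g_1K\cup\dots\cup g_mK).
\end{align*}
By Lemma \ref{lem simple} (1), the state
\begin{equation}\label{omega}
\omega(au_g)=\phi(E(a))\,1_K(g)
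\end{equation}
is approximable. It is the composition of the faithful expectation $F$ with a state of the simple algebra $A\rtimes K$. So its GNS representation is a faithful representation of $B$, and Lemma \ref{lem basic} (3) applies.
\end{proof}

\begin{cor}\label{cor cpt}
Let $G$ be compact, and suppose that $A\rtimes G$ is simple and $M(A)\cap(A^G)'=\IC$. Then $H\mapsto A^H$ is a bijection from the closed subgroups onto the \Cs-algebras between $A^G$ and $A$.
\end{cor}
\begin{proof}
Condition (3) of Theorem \ref{main2} holds with $K=G$. The projection $p$ has rank one on $L^2(G)$, and $p\cM p=M(A)$ and $pBp=A^G$.

Given $A^G\subset C\subset A$, the closed span $\tilde C$ of $BpCpB$ is a \Cs-algebra containing $B$, and $p\tilde Cp=C$. Its strict closure is some $\cM^H$. So $C\subset A^H$, and $C$ is strictly dense in $M(A)^H$. As $C$ contains an approximate unit of $A$, we get $C=A^H$. Finally, $A^H$ and $B$ generate $(A\otimes\IK)^H$, which is strictly dense in $\cM^H$. So $A^H$ determines $H$.
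\end{proof}

By \cite[Proposition A]{M}, the hypothesis holds for faithful actions on $\sigma$-unital algebras with $A^G$ simple and $M(A)\cap(A^G)'=\IC$. Thus separability can be weakened to $\sigma$-unitality in the final theorem of \cite{M}.

\begin{rmk}\label{rmk outer}
Suppose that $A$ is $\sigma$-unital, $\alpha$ is pointwise outer, $A^K$ is simple and $M(A)\cap(A^K)'=\IC$. Then condition (3) of Theorem \ref{main2} holds.

Indeed, $A\rtimes K$ is simple by \cite[Proposition A]{M}. Theorem \ref{main2} for $K$ shows that $A$ is simple. A nonzero solution of \eqref{inter} is a multiple of a unitary $v$, and $\gamma=\Ad v^*\circ\alpha_g$ fixes $A^K$ pointwise. After stabilization, $\gamma$ acts unitarily on the generating Hilbert spaces $\cH_\sigma$ of \cite[Section 3]{M}, compatibly with products and intertwiners. As in \cite{AHKT}, Tannaka duality gives $\gamma=\alpha_k$ for some $k\in K$. Outerness forces $g=k$, and then $v$ is a scalar.
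\end{rmk}

\begin{cor}\label{cor isa}
Let $A$ be a Kirchberg algebra. Then $\alpha$ is isometrically shift-absorbing if and only if $A\rtimes K$ is purely infinite simple and $M(B)\cap A'=\IC$.
\end{cor}
\begin{proof}
Suppose that $\alpha$ is isometrically shift-absorbing. Condition (2) of Theorem \ref{main2} holds by Example \ref{exa isa}. The restriction to $K$ is also isometrically shift-absorbing. So $A^K$ is purely infinite by \cite[Remark 4.6]{M}, and hence so is $A\rtimes K$.

Conversely, $D$ is purely infinite. Therefore the state \eqref{omega} is approximable by tuples of length one. The algebra $B$ is simple and not elementary. By Voiculescu's theorem \cite{V}, every separable representation $(\sigma',U',\cH')$ of $B$ is a pointwise limit of compressions of the GNS representation of $\omega$. Use Lemma \ref{lem basic} (1) and the estimate in the proof of Lemma \ref{lem basic} (3). For every $\zeta$ in the unit ball of $\cH'\otimes A$, they show that $k_\zeta$ is a norm limit, uniformly on compact sets, of functions $k_s$ with $s\in A$ a contraction.

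By nuclearity, $\id_A$ is a point-norm limit of maps $\Theta(a)=\langle\zeta_0,(\pi(a)\otimes1)\zeta_0\rangle_A$, with $\zeta_0$ in the unit ball of $\cH_\pi\otimes A$. Let $f$ be a cyclic unit vector for $\lambda$, and put $\psi(g)=\langle\lambda_gf,f\rangle$. In the regular representation induced from $\pi$, the vector $\zeta(s)=f(s)(1\otimes\alpha_s)\zeta_0$ satisfies
\[
k_\zeta(a,g)=\int\overline{f(s)}f(g^{-1}s)\,\alpha_s\big(\Theta(\alpha_{s^{-1}}(a))\big)\,ds .
\]
Hence there are contractions $s_n\in A$ with $s_n^*a\,\alpha_g(s_n)\to\psi(g)a$, uniformly on compact subsets of $A\times G$. The sequence is central, since
\[
\|as_n-s_na\|^2\le\|s_n^*a^*as_n-s_n^*a^*s_na-a^*s_n^*as_n+a^*a\|\to0 .
\]
For $h\in C_c(G)$, let $\mathfrak s(\lambda(h)f)$ be the class of $(\int h(g)\alpha_g(s_n)\,dg)_n$ in $F_{\infty,\alpha}$. This assignment preserves inner products and is equivariant. So it is well defined and extends to $L^2(G)$.
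\end{proof}

By \cite[Theorem 6.2]{GS}, the amenable actions on stable Kirchberg algebras which satisfy these two conditions are therefore classified up to cocycle conjugacy by $\mathrm{KK}^G$.

\subsection{A counterexample for the plane}
When $G$ is compact or discrete, Theorem \ref{main2} asks only that $A$ and $A\rtimes_rG$ be simple and that the relative commutant be trivial. For $\IR^2$ this is not sufficient.

\begin{exa}\label{exa R2}
Let $\cO=\cO_\infty^{\otimes\infty}$. Let $\gamma$ and $\tau$ be the infinite tensor powers of quasi-free flows on $\cO_\infty$ whose sets of frequencies are $\{1,\sqrt2\}$ and $\{\pm1,\pm\sqrt2\}$, respectively. Let $Q$ and $P$ be the position and momentum operators. Put
\[
A=\cO\otimes\cO\otimes\IK(L^2(\IR)),\qquad\alpha_{(s,t)}=\gamma_s\otimes\tau_t\otimes\Ad(e^{isQ}e^{itP}),
\]
and $B=A\rtimes\IR^2$. Generating isometries in distant tensor factors form central sequences $(s_n)$ of eigenvectors. If $\chi$ is the eigenvalue, then $s_n^*xs_n\to\hat\alpha_\chi(x)$ strictly for all $x\in M(B)$.

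It follows that every ideal of $B$ is invariant under the dual of the second flow. The crossed product by the first flow is $(\cO\rtimes_\gamma\IR)\otimes\cO\otimes\IK$. The second flow acts on its first tensor factor by $\hat\gamma$, up to sign, so it has no nontrivial invariant ideal. Hence $B$ is simple.

It also follows that every $x\in M(B)\cap A'$ is fixed by $\hat\alpha$, so that it commutes with $L^\infty(\IR^2)$. In $\pi\otimes\id$ with $\pi$ irreducible, $x$ is then a scalar function. Being $\beta$-invariant, it is constant. Thus $M(B)\cap A'=\IC$.

Now choose $\pi$ to be a product of irreducible representations, with the vacuum representation on the first factor. There $\gamma$ has a generator $H_0\ge0$. Conjugate $\pi\otimes\id$ by $(s,t)\mapsto e^{is(H_0+Q)}$, and take the Fourier transform in $s$, with dual variable $\nu$. Then $\iota(a)$ becomes the function $\pi(\alpha_{(0,-t)}(a))$, which does not depend on $\nu$. Moreover,
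\[
\lambda_{(r,0)}=e^{ir(H_0+Q+\nu)},\qquad\iota(e^{-irQ})\lambda_{(r,0)}=e^{irZ},\quad Z=H_0+\nu\pm t .
\]
Take $0\ne f\in C_c(-\infty,0)$. Let $D\subset\cM_{\IR\times0}$ be the strictly closed \Cs-algebra generated by $\iota(A)$ and $f(Z)$. Since $f(Z)$ vanishes on $\{\nu\ge|t|\}$, the elements of $D$ are independent of $\nu$ on that set. So $D$ contains no $\lambda_g$ with $g\ne0$. But $f(Z)$ depends on $\nu$, so $D\ne\cM_{\{0\}}$. Hence the Galois correspondence fails.
\end{exa}

\section*{Appendix}
The following statement holds for every action. We reduce it to commutation theorems for von Neumann algebras.

\begin{aprop}
Let $H$ be a closed subgroup of $G$.
\begin{enumerate}
\item The strictly closed \Cs-algebra $D$ generated by $\iota(A)$, $\lambda(G)$ and $L^\infty(G/H)$ equals $\cM^H$.
\item $\cM_H=\cM^G\cap L^\infty(H\backslash G)'$.
\end{enumerate}
\end{aprop}
\begin{proof}
In both cases the inclusion $\subset$ is clear. We use \eqref{bicomm} for the other one.

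(1) Let $\pi$ be a nondegenerate representation of $A$. Let $\sigma(a)$ be the function $h\mapsto\pi(\alpha_{h^{-1}}(a))$, acting on $L^2(H,\cH_\pi)$. Then $H$ acts continuously on $N=\sigma(A)''$. For $x\in\cM^H$, the operator $(\sigma\otimes\id)(x)$ is the function $h\mapsto\rho_h(\pi\otimes\id)(x)\rho_h^*$. So on $\cM^H$, the representation $\sigma\otimes\id$ is equivalent to a multiple of $\pi\otimes\id$. It therefore suffices to show that $R=(\sigma\otimes\id)(D)''$ contains $(N\mathbin{\bar\otimes}B(L^2(G)))^H$.

A Borel section $\varsigma\colon G/H\to G$ identifies $L^2(G)$ with $L^2(G/H,\mu)\otimes L^2(H)$, where $\mu$ is a quasi-invariant probability measure. Here $\rho(H)$ acts on the second factor by the right regular representation. By the commutation theorem for crossed products \cite{NT}, the fixed point algebra is
\[
B(L^2(G/H))\mathbin{\bar\otimes}(N\mathbin{\bar\rtimes}H).
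\]
By \cite{T}, the operators $\lambda(G)$ and $L^\infty(G/H)$ generate
\[
\rho(H)'=B(L^2(G/H))\mathbin{\bar\otimes}\lambda(H)''.
\]
So $R$ contains this algebra, and hence all slices of its own elements along $L^2(G/H)$.

Let $j\colon N\to N\mathbin{\bar\rtimes}H$ be the canonical embedding. The image of $\iota(a)$ is the function $y\mapsto j(\sigma(\alpha_{\varsigma(y)^{-1}}(a)))$ on $G/H$. Take $s$ in the support of $\varsigma_*\mu$, and average this function over $\varsigma^{-1}(V)$ for small neighbourhoods $V$ of $s$. We get $j(\sigma(\alpha_{s^{-1}}(a)))\in R$ for all $a\in A$. Thus $j(N)\subset R$, which proves (1).

(2) Construct $\sigma$ and $N$ as above, with $G$ in place of $H$. If $x\in\cM^G$ commutes with $L^\infty(H\backslash G)$, then
\[
(\sigma\otimes\id)(x)\in(N\mathbin{\bar\rtimes}G)\cap L^\infty(H\backslash G)' .
\]
By \cite[Theorem VII.1.1]{NT}, this algebra is generated by the canonical copy of $N$ and by $\lambda(H)$. So it equals $(\sigma\otimes\id)(\cM_H)''$.
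\end{proof}

\end{document}
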